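\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{The exponent of the $K$-groups of complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}} \newcommand{\bF}{\mathbb{F}} \newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}} \newcommand{\bR}{\mathbb{R}} \newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}} \newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}} \newcommand{\cD}{\mathcal{D}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}} \newcommand{\cN}{\mathcal{N}} \newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}} \newcommand{\cY}{\mathcal{Y}}
\newcommand{\sma}{\wedge}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
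\newcommand{\TC}{\textnormal{TC}}
\newcommand{\TP}{\textnormal{TP}}
\newcommand{\Perf}{\textnormal{Perf}}
\newcommand{\can}{\textnormal{can}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
Let $X$ be a local complete intersection in a smooth $N$-dimensional variety over a perfect field of characteristic $p$. We show that the $p$-primary torsion of $K_n(X)$ has exponent $O(n^N)$, and that this rate is attained for every $N$. For the special fiber of a degeneration, any growth beyond linear is governed by the motive of the generic fiber. The exponent grows at most linearly for tame cusps with any number of Puiseux pairs, but quadratically for the curve $x^6+x^2y^2+y^6=0$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the structure of the higher $K$-groups of singularities that carry no grading. Let $k$ be a perfect field of characteristic $p>0$. The $K$-groups of the cusp $k[x,y]/(x^b-y^a)$ relative to the singular point were computed by Angeltveit \cite{An19} and by Hesselholt and Nikolaus \cite{HeNi20}, confirming a prediction of Hesselholt \cite{He14}. In degree $2r$ one finds a quotient of a ring of big Witt vectors $\bW_S(k)$, where the largest element of $S$ is about $abr$. The length of this group grows linearly with $r$, but each of its cyclic summands has length only $O(\log r)$. The same happens for truncated polynomial algebras \cite{HeMa97} and for the coordinate axes \cite{He07}. These calculations all start from a basis of monomials. We will show that the logarithmic bound holds for every complete intersection singularity.

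For a scheme $X$ over $\bF_p$, let $\wt{K}(X)$ be the fiber of the map $K(X) \to KH(X)$ to homotopy $K$-theory. The groups $\wt{K}_n(X)$ are $p$-primary torsion groups which vanish when $X$ is regular \cite{We89}. For the cusp, or for an Artinian local ring, they are the $K$-groups relative to the singular point. We write $e_n(X)$ for the exponent of $\wt{K}_n(X)$. Here is the main result.

\begin{thm} \label{t:main}
Let $X$ be a closed subscheme of a smooth quasi-projective $k$-variety of dimension $N$, and suppose $X$ is locally cut out by a regular sequence. Then there is a constant $C$ such that
\[
 e_n(X) \leq C(n+1)^N \qquad \textnormal{for all $n \geq 0$.}
\]
For $n > \dim X$, the group $K_n(X)$ is the direct sum of $\wt{K}_n(X)$ and a uniquely $p$-divisible group.
\end{thm}

We do not assume that $X$ is reduced, that its singularities are isolated, or that $p$ is large, and we do not use resolution of singularities. For example, if $(A,\mathfrak{m})$ is a finite local $\bF_p$-algebra which is a complete intersection of embedding dimension $N$, then each cyclic summand of $K_n(A,\mathfrak{m})$ has length at most $N \log_p n + O(1)$.

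In the examples above the exponent is $O(n)$, and one might expect that to be the general bound. In fact Theorem \ref{t:main} is optimal:

\begin{thm} \label{t:sharp}
Let $k$ be algebraically closed and let $N \geq 1$. There is a divisor $X$ in a smooth quasi-projective $k$-variety of dimension $N$, and a constant $c>0$, such that $e_n(X) \geq cn^N$ for infinitely many $n$.
\end{thm}

We can also identify where the faster growth comes from. Fix a smooth connected curve $S$ over $k$ and a closed point $0 \in S$. By a \emph{degeneration} we mean a flat projective map $\cX \to S$ such that $\cX$ is smooth over $k$ and the generic fiber $\cX_\eta$ is smooth over $k(S)$. We write $\cX_0$ for the fiber over $0$.

\begin{thm} \label{t:motive}
Let $k$ be algebraically closed and let $\cX$ and $\cY$ be degenerations.
\begin{enumerate}
\item Suppose the rational Chow motive of $\cX_\eta$ is a summand of a finite sum of Tate twists of the motive of $\cY_\eta$. Then there is a constant $C$ with
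\[
 e_n(\cX_0) \leq C \max\{n, e_n(\cY_0)\} \qquad \textnormal{for all $n \geq 1$.}
\]
\item Suppose $\cY \to S$ factors as a smooth map $\cY \to S'$ followed by a finite map of smooth curves $S' \to S$. Then $e_n(\cY_0) = O(n)$.
\end{enumerate}
\end{thm}

In particular, potentially good reduction forces the linear bound, however singular $\cX_0$ is. For plane curves Theorem \ref{t:main} gives the bound $O(n^2)$, and we can say more:

\begin{thm} \label{t:curves}
Let $k$ be algebraically closed and let $A = k[[x,y]]/(f)$.
\begin{enumerate}
\item Suppose $f$ is irreducible and has an embedded resolution in which all the multiplicities of the total transform are prime to $p$. Then $e_n(A) = O(n)$.
\item Suppose $p \geq 5$ and $f = x^6+x^2y^2+y^6$. Then there is a constant $c>0$ such that $e_n(A) \geq cn^2$ for infinitely many $n$.
\end{enumerate}
\end{thm}

Part (2) shows that the description of the $K$-groups of a cusp does not extend to all plane curves: these groups are not subquotients of sums of $\bW_S(k)$ with $\max S = O(n)$. Over the complex numbers this polynomial is a standard example with monodromy of infinite order \cite{Ma73}, while an irreducible $f$ has monodromy of finite order \cite{Le72}. This suggests that for an isolated hypersurface singularity the degree of growth of $e_n$ is the size of the largest Jordan block of the tame monodromy. We do not prove that here. We also leave open whether a polynomial bound holds without the complete intersection hypothesis.

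The proofs use the cyclotomic trace to topological cyclic homology. The basic observation is that for a graded $\bF_p$-algebra and a power $q$ of $p$, multiplication by $q$ factors through a $q$-fold covering of the algebra, and only weights divisible by $q$ occur in the topological Hochschild homology of that covering. A complete intersection need not be graded, but after derived pullback to an alteration of the \emph{ambient} variety its completed local rings are.

\subsection*{Outline}
Section \ref{s:THH} contains the covering argument. In Section \ref{s:main} we apply it to monomial hypersurfaces and deduce Theorem \ref{t:main}. In Section \ref{s:tate} we prove Theorem \ref{t:sharp} by finding the homology of a Heisenberg manifold inside the Hochschild homology of a degenerating product of Tate curves. Finally, Section \ref{s:families} contains the proofs of Theorems \ref{t:motive} and \ref{t:curves}.

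\subsection*{Relationship to other work}
Geisser and Hesselholt \cite{GeHe11} proved that relative $K$-groups of nilpotent ideals and birelative $K$-groups have finite exponent when $p$ is nilpotent, and Land and Tamme \cite{LaTa19} generalized this. In the appendix to \cite{CPT26}, Morrow proves that each $NK_n(X)$ has finite exponent for an excellent scheme with $X[1/p]$ regular, assuming resolution of singularities. These results concern one degree at a time. The explicit bounds in the body of \cite{CPT26}, which are for group rings over $\bZ$, are exponential in $n$. We know of no earlier polynomial bound for a general class of singularities without a grading.

Several ideas are borrowed. The covering argument is a form of Farrell's transfer \cite{Fa77}, or of the identity $V_qF_q=q$ for the Witt vector actions of Stienstra and Weibel \cite{St82, We87}. The passage from $\TP$ to $\TC$ in Section \ref{s:tate} follows Speirs \cite{Sp20} and \cite{HeNi20}. The use of Frobenius to trivialize a smooth family in Section \ref{s:families} goes back to Dwork and to Berthelot and Ogus \cite{BeOg83}.

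\section{Topological Hochschild homology of graded algebras} \label{s:THH}
We write $\bT$ for the circle group, and we call a spectrum $h$-connective if its homotopy groups vanish below degree $h$. Our cyclotomic spectra are those of \cite{NiSc18}. All of them are $p$-complete, so only the Frobenius at $p$ matters. Rings may be simplicial and schemes may be derived. We will use the following standard facts.
\begin{itemize}
\item The functors $K$, $KH$, $\wt{K}$ and $THH$ are defined on $\bF_p$-linear stable $\infty$-categories, the last with values in cyclotomic spectra. They are \emph{additive}: given a cofiber sequence of exact linear functors, the middle one induces the sum of the maps induced by the other two \cite{BGT13, BlMa12}.
\item The functors $K$ and $KH$, and hence $\wt{K}$, commute with filtered colimits and satisfy Nisnevich descent. If a variety $X$ has finitely many singular points $x$, then $\wt{K}(X) \simeq \bigoplus_x \wt{K}(\wh{\cO}_{X,x})$ by localization and excision \cite{ThTr90}.
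\item Both $KH$ and the fiber of $K \to \TC$ are \emph{truncating} \cite{DGM13, LaTa19}. They depend only on $\pi_0$ of a ring, are invariant under nilpotent extensions, and take Milnor squares to pullback squares \cite{LaTa19}.
\item The functor $\TC$ takes $h$-connective cyclotomic spectra to $(h-1)$-connective spectra. It commutes with products and sequential limits of uniformly bounded below cyclotomic spectra, and these are computed on underlying spectra \cite{NiSc18, CMM21}.
\end{itemize}

Let $\Pi$ be a pointed simplicial commutative monoid graded by $\bN^I$ for a finite set $I$, and let $\bF_p(\Pi)$ be its pointed monoid algebra. The cyclic bar construction is a wedge of pieces $B^{cy}(\Pi)[w]$ indexed by the weights $w \in \bN^I$. Let $T$ be a smooth variety of dimension $\delta$ over a field of characteristic $p$. Then $THH(T)$ is $(-\delta)$-connective, and
\[
 THH(T \times \Spec \bF_p(\Pi)) \simeq THH(T) \sma B^{cy}(\Pi).
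\]
The Frobenius takes weight $w$ to weight $pw$. By an \emph{orbit} we mean a class of the equivalence relation on $\bN^I$ generated by $w \sim pw$. Each orbit $O$ gives a direct summand $THH(T) \sma B^{cy}(\Pi)[O]$ of this cyclotomic spectrum.

\begin{prop} \label{p:cover}
Let $q$ be a power of $p$, let $i \in I$, and let $O$ be an orbit. Suppose that for every $w \in O$ with $q \mid w_i$ the reduced mod $p$ homology of $B^{cy}(\Pi)[w]$ vanishes below degree $n+\delta+2$. Then $q$ annihilates $\TC_n(THH(T) \sma B^{cy}(\Pi)[O])$.
\end{prop}

\begin{proof}
Write $|b|$ for the $i$'th coordinate of the weight of $b \in \Pi$. Let $\Pi'$ be the pointed simplicial category with object set $\bZ/q$ in which the morphisms from $j$ to $j'$ are the basepoint and the $b \in \Pi$ with $|b| \equiv j'-j$. Put $B = \bF_p(\Pi)$ and $B' = \bF_p(\Pi')$, and let $\rho : B' \to B$ be the evident functor.

The restriction $\rho^*B$ of the free module of rank one is the sum of the $q$ representable $B'$-modules. So restriction and induction define functors
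\[
 \Perf(B) \xrightarrow{\rho^*} \Perf(B') \xrightarrow{\rho_!} \Perf(B).
\]
The composite is given by the bimodule $B \otimes \bF_p[g]/(g^q-1)$, on which $b \in \Pi$ acts by $b \otimes 1$ from one side and by $b \otimes g^{|b|}$ from the other. Since $g^q-1 = (g-1)^q$, the powers of $g-1$ filter this bimodule with $q$ quotients, each isomorphic to $B$. Now tensor with $\Perf(T)$ and use additivity. It follows that multiplication by $q$ on the cyclotomic spectrum $THH(T) \sma B^{cy}(\Pi)$ factors through
\[
 \rho : THH(T) \sma B^{cy}(\Pi') \to THH(T) \sma B^{cy}(\Pi).
\]
This map preserves weights. Hence multiplication by $q$ on $THH(T) \sma B^{cy}(\Pi)[O]$ factors through $M' = THH(T) \sma B^{cy}(\Pi')[O]$.

The space $B^{cy}(\Pi')[w]$ is a point unless $q \mid w_i$. If $q \mid w_i$, translation of objects gives an action of $\bZ/q$ on it which is free away from the basepoint, with quotient $B^{cy}(\Pi)[w]$. Its reduced mod $p$ chain complex is therefore filtered by $q$ copies of that of $B^{cy}(\Pi)[w]$. By the hypothesis $M'$ is $(n+2)$-connective, so $\TC_n(M')=0$.
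\end{proof}

We need connectivity estimates for two kinds of monoid. Let
\[
 \Lambda = \bF_p \otimes^L_{\bF_p[z]} \bF_p,
\]
the exterior algebra on a class of degree $1$. It is the pointed monoid algebra on $S^0 \vee S^1$, with trivial multiplication on $S^1$. Given $1 \leq s \leq r$ and positive integers $a_1,\ldots,a_s$, write $u^a = u_1^{a_1} \cdots u_s^{a_s}$, and let $\Pi_a$ be the pointed monoid of monomials in $\bF_p[u_1,\ldots,u_r]/(u^a)$. We grade
\[
 \Pi_{a,c} = \Pi_a \sma (S^0 \vee S^1)^{\sma c}
\]
by weights $w=(w_0,w_1,\ldots,w_r)$, where $w_0$ counts the factors of $S^1$ and $w_i$ is the exponent of $u_i$.

\begin{lemma} \label{l:conn}
Suppose $\wt{H}_h(B^{cy}(\Pi_{a,c})[w];\bF_p) \neq 0$. Then $w_0 \leq h$. If $w_0=0$, then
\[
 \min_{1 \leq i \leq s} w_i/a_i \leq h/2+1.
\]
\end{lemma}

\begin{proof}
The space is the realization of a simplicial space which is levelwise a wedge of $w_0$-spheres, and this gives the first claim. If $w_0=0$, its homology is the weight $w$ part of the Hochschild homology of the hypersurface $\bF_p[u]/(u^a)$. That is computed by the Tate complex
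\[
 \bF_p[u]/(u^a) \otimes E(du_1,\ldots,du_r) \otimes \Gamma(z),
\]
with exterior generators $du_i$ of degree $1$ and a divided power generator $z$ of degree $2$ and weight $a$. In a nonzero monomial, some $u_i$ with $i \leq s$ has exponent at most $a_i-1$. So a basis element involving $z^{[j]}$ has degree at least $2j$, and has $w_i \leq (j+1)a_i$ for some $i \leq s$.
\end{proof}

\begin{cor} \label{c:constant}
Let $T$ be a smooth $k$-variety and let $B$ be $\Lambda$ or $\bF_p[t]/(t^e)$. Then $e_n(T \times \Spec B) = O(n)$.
\end{cor}

\begin{proof}
The spectrum $\wt{K}(T \times \Spec B)$ is the fiber of $\TC(T \times \Spec B) \to \TC(T)$. As in Lemma \ref{l:conn}, the homology of the weight $w$ part of the cyclic bar construction vanishes below degree $w$ in the first case and below degree $2w/e-2$ in the second. So the fiber is the product of the contributions of the nonzero orbits. By Proposition \ref{p:cover} each of these is annihilated in degree $n \geq 0$ by any power $q$ of $p$ with $q \geq e(n+\dim T+2)$, where we take $e=1$ for $\Lambda$.
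\end{proof}

\section{The $K$-groups of a complete intersection} \label{s:main}
The local input is a linear bound for completed monomial hypersurfaces. We will choose a different grading for each orbit.

\begin{prop} \label{p:local}
Let $\kappa$ be a field of characteristic $p$ with $[\kappa:\kappa^p] < \infty$, and let
\[
 A = \kappa[[u_1,\ldots,u_r]]/(u^a) \otimes \Lambda^{\otimes c}.
\]
Let $n \geq 0$. Then $\wt{K}_n(A)$ is annihilated by every power $q$ of $p$ with $q \geq (n+2)\max_i a_i$.
\end{prop}

\begin{proof}
For a nonempty subset $J$ of $\{1,\ldots,s\}$ put $A_J = \kappa[[u]]/(u_j \mid j \in J)$, and put $A_\varnothing = A$. A truncating invariant takes the cube $J \mapsto A_J$ to a cartesian cube. Indeed, we may replace $A$ by $\kappa[[u]]/(u_1 \cdots u_s)$ and then remove one branch at a time using Milnor squares. Apply this to $KH$ and to the fiber of $K \to \TC$. Since $A_J$ is regular for $J \neq \varnothing$, we find that $\wt{K}(A)$ is the total fiber of the cube $J \mapsto \TC(A_J)$.

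Next we decompose this cube by weights. Let $A^{(l)} = \kappa[u]/((u^a)+(u_1,\ldots,u_r)^l) \otimes \Lambda^{\otimes c}$. By Dundas and Morrow \cite{DuMo17}, $THH$ of a complete noetherian $F$-finite local $\bF_p$-algebra is the limit of $THH$ of its quotients by the powers of the maximal ideal. Smashing with $B^{cy}((S^0 \vee S^1)^{\sma c})$, which has finite type, commutes with such a limit of connective spectra. So $THH(A) \simeq \lim_l THH(A^{(l)})$. For fixed $l$, the connectivity of the weight $w$ part of $THH(A^{(l)})$ tends to infinity with $w$, so the sum of these parts is their product. For fixed $w$ the tower is eventually constant. Therefore
\[
 THH(A) \simeq \prod_w THH(\kappa) \sma B^{cy}(\Pi_{a,c})[w],
\]
and grouping the factors into orbits gives a product of cyclotomic spectra. The same applies compatibly to each $A_J$.

Call $w$ \emph{interior} if $w_0>0$ or if $w_1,\ldots,w_s$ are all positive. Interior weights do not occur for $J \neq \varnothing$. If $w$ is not interior, then $w_0 = w_i = 0$ for some $1 \leq i \leq s$. In that case $B^{cy}[w]$ involves only monomials without $u_i$, so each map $A_J \to A_{J \cup \{i\}}$ induces an isomorphism in weight $w$. By Lemma \ref{l:conn} the connectivity tends to infinity along each interior orbit, so we obtain
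\[
 \wt{K}(A) \simeq \prod_{O \textnormal{ interior}} \TC\big(THH(\kappa) \sma B^{cy}(\Pi_{a,c})[O]\big).
\]

Now apply Proposition \ref{p:cover} to each factor, with $T = \Spec \kappa$. If $w_0>0$ on $O$, take $i=0$. A weight in $O$ with $q \mid w_0$ has no homology below degree $q \geq n+2$. If $w_0=0$ on $O$, take $1 \leq i \leq s$ with $w_i/a_i$ minimal; the same $i$ works for all $w \in O$. When $q \mid w_i$ this minimum is at least $q/a_i \geq n+2$, so by Lemma \ref{l:conn} there is no homology below degree $2n+2 \geq n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $P$ be the ambient variety. We may assume that $X \neq P$. Apply de Jong's theorem \cite[Theorem 4.1]{dJ96} to the blow-up of $P$ along $X$ and its exceptional divisor. This gives a proper, surjective, generically finite map $\pi : Y \to P$ from a smooth variety, such that the scheme $D = \pi^{-1}(X)$ is a Cartier divisor whose support has strict normal crossings. Let $\mu$ be the largest multiplicity of $D$, and let
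\[
 \cD = X \times^L_P Y
\]
be the derived fiber product. Its underlying scheme is $D$.

We first compare $X$ with $\cD$. The functors $\pi^*$ and $R\pi_*$ preserve perfect complexes and are $\Perf(P)$-linear. By base change they induce maps
\[
 \wt{K}_n(X) \to \wt{K}_n(\cD) \to \wt{K}_n(X)
\]
whose composite is multiplication by $[R\pi_* \cO_Y] \in K_0(P)$. This class has rank $\deg \pi$, and classes of rank zero in $K_0(P)$ are nilpotent. So it divides a power $\gamma$ of $\deg \pi$, and $e_n(X) \leq \gamma\, e_n(\cD)$ for all $n$.

Let $\cF_n$ be the Nisnevich sheaf on $D$ associated with $\wt{K}_n$ of the \'etale derived schemes over $\cD$. Its stalks are the groups $\wt{K}_n(R \otimes^L_{\cO_P} \cO_X)$, where $R$ is a henselian local ring of a scheme \'etale over $Y$ at a point above $D$. Let $f_0,\ldots,f_c$ be a regular sequence defining $X$ near the image of that point. In $R$ these elements generate a principal ideal $(u^a)$, where $u_1,\ldots,u_r$ is a regular system of parameters and all $a_i \leq \mu$. An invertible matrix over $R$ takes $(f_0,\ldots,f_c)$ to $(u^a,0,\ldots,0)$, so
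\[
 R \otimes^L_{\cO_P} \cO_X \simeq R/(u^a) \otimes \Lambda^{\otimes c}.
\]

The ring $R$ is excellent, so by Popescu's theorem \cite{Po86} its completion $\wh{R}$ is a filtered colimit of smooth $R$-algebras. Each of these maps to the residue field $\kappa$ of $R$, and therefore retracts onto $R$ because $R$ is henselian. Hence the stalk injects into $\wt{K}_n(\wh{R}/(u^a) \otimes \Lambda^{\otimes c})$. Here $\wh{R} \cong \kappa[[u_1,\ldots,u_r]]$, and $\kappa$ is finitely generated over $k$. By Proposition \ref{p:local}, for $n \geq 0$ the sheaf $\cF_n$ is annihilated by a power of $p$ which is at most $p\mu(n+2)$.

Since $\dim D \leq N-1$, the descent spectral sequence gives a filtration of $\wt{K}_n(\cD)$ by subquotients of the groups $H^i_{\textnormal{Nis}}(D,\cF_{n+i})$ with $0 \leq i \leq N-1$. We conclude that
\[
 e_n(X) \leq \gamma (p\mu)^N (n+2)(n+3) \cdots (n+N+1).
\]

For the last claim we use that $KH_n(X;\bZ/p)=0$ for $n > \dim X$ \cite{KST21}. Thus $KH_n(X)$ is uniquely $p$-divisible for $n>\dim X$, and it admits no nonzero map to a $p$-group of finite exponent. In this range the long exact sequence breaks up into sequences
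\[
 0 \to \wt{K}_n(X) \to K_n(X) \to KH_n(X) \to 0.
\]
These split because $p$ acts both invertibly and nilpotently on the relevant Ext group.
\end{proof}

\section{Products of Tate curves} \label{s:tate}
In this section $k$ is algebraically closed and $N=d+1$. Fix integers $b,e \geq 2$ prime to $p$. Let $\cE$ be a minimal elliptic surface over a smooth curve whose only singular fiber is a $b$-gon. For example, take the minimal regular model of $y^2+xy=x^3+t^b$ near $t=0$. The $d$-fold fiber power of $\cE$ is a toroidal embedding without self-intersection, so it has a projective toroidal resolution $Y$ \cite[Chapter II]{KKMS73}. Let $X \subset Y$ be the divisor $t^e=0$, where $t$ is a uniformizer at the point below the singular fiber. Theorem \ref{t:sharp} follows from the next result.

\begin{thm} \label{t:tate}
We have $e_n(X) \geq n^{d+1}/(b^d d!)$ for infinitely many $n$.
\end{thm}

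Since $p \nmid b$, we can choose the formal parameter $t$ so that the Tate parameter of $\cE$ is $t^b$. Tate uniformization \cite[Chapter VII]{DeRa73} then describes $X$ as follows. Let $L = \bZ^d \oplus \bZ\tau$, and write $t$ for the monomial $\tau$. Let $\Gamma = b\bZ^d$ act on $L$ by
\[
 \gamma \cdot (v+m\tau) = v + (m+\langle v,\gamma \rangle)\tau.
\]
The resolution corresponds to a smooth $\Gamma$-invariant fan in the dual of $L \otimes \bR$. It is the cone over a subdivision of the hyperplane $\{\tau=1\} \cong \bR^d$ refining the tiling by unit cubes. For each nonzero cone $\sigma$ put $L_\sigma = \sigma^\vee \cap L$. The schemes $\Spec k[L_\sigma]/(t^e)$ glue to a scheme with an action of $\Gamma$, and this is a Zariski locally trivial $\Gamma$-torsor over $X$.

By Zariski descent,
\[
 THH(X) \simeq \Big( \lim_\sigma THH(k[L_\sigma]/(t^e)) \Big)^{h\Gamma}.
\]
Since $\Gamma$ acts freely on the nonzero cones with finitely many orbits, the combined limit is a finite one. The weights $m\tau$ are fixed by $\Gamma$, so we can define
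\[
 M_m = \Big( \lim_\sigma THH(k[L_\sigma]/(t^e))_{m\tau} \Big)^{h\Gamma}, \qquad
 C_m = \Big( \lim_\sigma HH(\bZ[L_\sigma]/(t^e))_{m\tau} \Big)^{h\Gamma}.
\]
Then $M = \bigoplus_{j \geq 0} M_{p^j}$ is a direct summand of the cyclotomic spectrum $THH(X)$. There is a $\bT$-equivariant ring map $\bZ \to THH(k)$ \cite[Section IV.4]{NiSc18}, and $M_m \simeq THH(k) \otimes_\bZ C_m$.

Let $H = B(L \rtimes \Gamma)$. This is a principal circle bundle, with fiber $B(\bZ\tau)$, over the torus $B(\bZ^d \times \Gamma)$. Up to sign its Euler class is $\omega = b \sum_{i=1}^d x_iy_i$, where the $x_i$ and $y_i$ are the standard generators of the cohomology of the torus.

\begin{prop} \label{p:heisenberg}
Let $m>0$ with $e \nmid m$, and let $r = \lfloor m/e \rfloor$. Then $HH(\bZ[L_\sigma]/(t^e))_{m\tau}$ is equivalent to $\Sigma^{2r} C_*(BL)$ for each $\sigma$, and
\[
 C_m \simeq \Sigma^{2r-d} C_*(H).
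\]
Here $\bT$ acts on $H$ through a homomorphism of degree $\pm m$ to the structure group.
\end{prop}

\begin{proof}
Put $s=t^e$. We have
\[
 HH(\bZ[L_\sigma]/(t^e)) \simeq HH(\bZ[L_\sigma]) \otimes_{HH(\bZ[s])} \bZ.
\]
Since $\sigma$ is smooth, $L_\sigma \cong \bN^i \times \bZ^{N-i}$ with $i \geq 1$, and the first $i$ coordinates of $\tau$ are positive. By the Hochschild--Kostant--Rosenberg theorem the map $HH(\bZ[L_\sigma])_{l\tau} \to HH(\bZ[L])_{l\tau}$ is an equivalence for $l>0$, and its source is zero for $l<0$. So the part of $HH(\bZ[L_\sigma])$ in weights $l\tau$ with $e \nmid l$ is the $HH(\bZ[s])$-module
\[
 \cN = \bigoplus_{l>0,\ e \nmid l} HH(\bZ[L])_{l\tau}.
\]
This identification is compatible with varying $\sigma$ and with the action of $\Gamma$.

Let $R = HH(\bZ[L])_0 \simeq C_*(BL)$, which is an $E_\infty$-ring with trivial $\bT$-action. Define $R'$ and $\cN'$ in the same way as $R$ and $\cN$, with $\bZ\tau$ in place of $L$. Multiplication gives $\cN \simeq R \otimes_{R'} \cN'$, so
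\[
 HH(\bZ[L_\sigma]/(t^e))_{m\tau} \simeq R \otimes_{R'} V, \qquad V = \big(\cN' \otimes_{HH(\bZ[s])} \bZ\big)_m.
\]
The group $\Gamma$ acts only on the factor $R$.

We now identify $V$ as an $R'$-module with $\bT$-action. The module $\bZ \otimes_{R'} \cN'$ is discrete, equal to $\bigoplus_{0<i<e} \bZ[s]t^i$. The homology of $\bZ[s] \otimes_{HH(\bZ[s])} \bZ$ is a divided power algebra on a class of degree $2$ and weight $e$. Hence $\bZ \otimes_{R'} V \simeq \Sigma^{2r}\bZ$. Since $V$ is bounded below, it is a free $R'$-module on one generator in degree $2r$.

Actions of $\bT$ on such a module are classified by
\[
 [B\bT, BGL_1(R')] \cong H^2(B\bT;\pi_1R') \cong \bZ,
\]
and the integer is the degree of Connes' operator $H_{2r}(V) \to H_{2r+1}(V)$. As a complex with $\bT$-action $V$ is $HH(\bZ[t]/(t^e))_m$. By \cite{HeMa97} this is the reduced chain complex of $S^\lambda \sma (\bT/\mu_m)_+$ for a complex representation $\lambda$ of dimension $r$, where $\mu_m \subset \bT$ is the subgroup of order $m$. So the integer is $\pm m$. It follows that $V \simeq \Sigma^{2r} HH(\bZ[t^{\pm 1}])_{\pm m}$, and
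\[
 R \otimes_{R'} V \simeq \Sigma^{2r} HH(\bZ[L])_{\pm m\tau} \simeq \Sigma^{2r} C_*(BL),
\]
where $\bT$ acts on the torus $BL$ by translation along $\pm m\tau$.

The poset of nonzero cones is contractible, so $C_m \simeq \Sigma^{2r} C_*(BL)^{h\Gamma}$. By Poincar\'e duality for $\Gamma$ this is $\Sigma^{2r-d} C_*(BL)_{h\Gamma} = \Sigma^{2r-d} C_*(H)$.
\end{proof}

Write $\TC^-(M_m) = M_m^{h\bT}$ and $\TP(M_m) = M_m^{t\bT}$.

\begin{cor} \label{c:TP}
We have $\TP(M_1) \simeq 0$. For each $j$, and for all $n$ of a suitable parity, the group $\TP_n(M_{p^j})$ contains an element of order at least $p^{j(d+1)}/(b^d d!)$.
\end{cor}

\begin{proof}
Let $m=p^j$, and let $E$ be the cohomology ring of the base torus, identified with its homology by duality. We have $\pi_* \bZ^{t\bT} = \bZ[u^{\pm 1}]$. Up to signs, which play no role, the equivariant Euler class of $H$ is $mu+\omega$. Multiplication by this class is injective on $E[u^{\pm 1}]$, so by the Gysin sequence $\pi_* C_m^{t\bT}$ is a shift of the cokernel. In one parity we get $E^{\textnormal{even}}/(m+\omega)$ and in the other $E^{\textnormal{odd}}/(m+\omega)$.

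These are finite $p$-groups because $\omega$ is nilpotent, and they vanish if $m=1$. The top term of
\[
 (m+\omega)^{-1} = \sum_{i=0}^d (-\omega)^i/m^{i+1}
\]
is $\pm b^d d!/m^{d+1}$ times a generator. So the class of $1$ has order at least $m^{d+1}/(b^d d!)$.

Finally, the Gysin sequence shows that $C_m$ is built from finitely many shifts of $\bZ$ with trivial action. So $\TP(M_m) \simeq \TP(k) \otimes_{\bZ^{t\bT}} C_m^{t\bT}$. Since $\TP_*(k) = W(k)[u^{\pm 1}]$, this gives $\TP_*(M_m) \cong W(k) \otimes \pi_* C_m^{t\bT}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tate}]
Let $r_i = \lfloor p^i/e \rfloor$. By Proposition \ref{p:heisenberg} the spectrum $M_{p^i}$ is $(2r_i-d)$-connective. So $M$ is also the product of the $M_{p^i}$, and $\TC(M)$ is the fiber of
\[
 \can - \varphi : \prod_{i \geq 0} \TC^-(M_{p^i}) \to \prod_{i \geq 0} \TP(M_{p^i}).
\]
The fiber of $\can$ on the $i$'th factor is $\Sigma (M_{p^i})_{h\bT}$. Hence
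\begin{equation} \label{eq:can}
 \can : \TC^-_n(M_{p^i}) \xrightarrow{\cong} \TP_n(M_{p^i}) \qquad \textnormal{for $n \leq 2r_i-d$.}
\end{equation}

To study $\varphi$, fix a cone $\sigma$ and let $Z$ be the weight $p^{i+1}\tau$ part of the cyclic bar construction of the monoid of monomials in $k[L_\sigma]/(t^e)$. Write $G \subset \bT$ for the subgroup of order $p$. Then $Z^G$ is the weight $p^i\tau$ part. Moreover, $Z$ is $G$-equivalent to a finite $G$-complex. Indeed, the non-invertible variables contribute a finite complex, and the invertible ones contribute a torus with trivial $G$-action because the weight is divisible by $p$. So the Frobenius factors as
\[
 THH(k) \sma Z^G \to THH(k)^{tG} \sma Z^G \xrightarrow{\simeq} (THH(k) \sma Z)^{tG}.
\]
The cofiber of $THH(k) \to THH(k)^{tG}$ is a $k$-module with homotopy in degrees $\leq -2$. By Proposition \ref{p:heisenberg} the homology of $Z^G$ is free and lies in degrees $\leq 2r_i+d+1$. So the cofiber of the Frobenius has homotopy in degrees $\leq 2r_i+d-1$. This bound is preserved by limits, and hence
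\begin{equation} \label{eq:phi}
 \varphi : \TC^-_n(M_{p^i}) \xrightarrow{\cong} \TP_n(M_{p^{i+1}}) \qquad \textnormal{for $n \geq 2r_i+d$.}
\end{equation}

Let $j$ be large, and choose $n \in \{2r_j-d-1, 2r_j-d\}$ of the parity in Corollary \ref{c:TP}. Then \eqref{eq:can} holds for $i \geq j$ and \eqref{eq:phi} holds for $i<j$. The kernel of $\can-\varphi$ in degree $n$ consists of the sequences $(z_i)$ with $\can(z_{i+1}) = \varphi(z_i)$ for all $i \geq 0$; the remaining condition $\can(z_0)=0$ is automatic since $\TP(M_1) \simeq 0$. Any $z_{j-1}$ extends uniquely to such a sequence, downwards by \eqref{eq:phi} and upwards by \eqref{eq:can}. So $\TC_n(M)$ surjects onto $\TC_n^-(M_{p^{j-1}}) \cong \TP_n(M_{p^j})$. Since $n \leq p^j$, the exponent of $\TC_n(X)$ is at least $n^{d+1}/(b^d d!)$.

For a scheme of finite type over $k$, the trace $K_n(X;\bZ_p) \to \TC_n(X)$ is an isomorphism for large $n$ \cite{CMM21}. By Theorem \ref{t:main} we have $K_n(X;\bZ_p) \cong \wt{K}_n(X)$ for large $n$, and the result follows.
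\end{proof}

\section{Proofs of Theorems \ref{t:motive} and \ref{t:curves}} \label{s:families}
We continue to assume that $k$ is algebraically closed. Let $\cX$ and $\cY$ be degenerations. A bounded coherent complex $\alpha$ on $\cX \times_S \cY$ defines a $\Perf(S)$-linear functor $Rp_{2*}(p_1^*(-) \otimes \alpha)$ from $\Perf(\cX)$ to $\Perf(\cY)$, because $\cY$ is regular and $p_2$ is proper. By base change and additivity we get a homomorphism
\[
 G_0(\cX \times_S \cY) \to \textnormal{Hom}(\wt{K}_n(\cX_0), \wt{K}_n(\cY_0)).
\]
Composition of functors corresponds to convolution of kernels. The convolution is again bounded, since the tensor product involved is taken over a regular scheme.

\begin{proof}[Proof of Theorem \ref{t:motive}]
For (1), we first replace $\cY$ by a disjoint union of finitely many copies of itself. By the Grothendieck--Riemann--Roch theorem, rational $K_0$-correspondences are the same as rational Chow correspondences of arbitrary degree; see \cite{Ta13}. So there are perfect complexes $\alpha$ on $\cX_\eta \times \cY_\eta$ and $\beta$ on $\cY_\eta \times \cX_\eta$ whose convolution has class $\gamma[\cO_\Delta]$ for some integer $\gamma>0$.

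Extend $\alpha$ and $\beta$ to bounded coherent complexes on the fiber products over $S$. By the localization sequence, the class $[\beta \circ \alpha] - \gamma[\cO_\Delta]$ in $G_0(\cX \times_S \cX)$ comes from finitely many closed fibers. By de Jong's theorem and induction on the dimension of the support, some positive multiple of it is an integral combination of classes $[Rg_*\cO_T]$. Here $T$ is a smooth projective $k$-variety and $g = (g_1,g_2)$ maps $T$ into a closed fiber of $\cX \times_S \cX$.

The functor with kernel $Rg_*\cO_T$ is $Rg_{2*}Lg_1^*$, which factors $\Perf(S)$-linearly through $\Perf(T)$. The derived fiber of $T$ over $0$ is either empty or $T \times \Spec \Lambda$. So there is a positive integer, independent of $n$, such that multiplication by it on $\wt{K}_n(\cX_0)$ is a sum of maps factoring through $\wt{K}_n(\cY_0)$ or through one of finitely many groups $\wt{K}_n(T \times \Spec \Lambda)$. The exponents of these groups are powers of $p$, so the largest one annihilates them all. Corollary \ref{c:constant} now gives (1).

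For (2), fix a power $q$ of $p$ which is at least as large as every ramification index of $S' \to S$ over $0$. Let $\cY^{(q)}$ be the pullback of $\cY$ along the $q$'th power Frobenius of $S'$, and let $\Phi : \cY \to \cY^{(q)}$ be the relative Frobenius. It is finite and flat. For $e \leq q$ the $q$'th power map of $k[t]/(t^e)$ factors through $k$. So $\cY^{(q)}_0$ is a disjoint union of schemes $T \times \Spec \bF_p[t]/(t^e)$ with $T$ smooth, and $e_n(\cY^{(q)}_0) = O(n)$ by Corollary \ref{c:constant}.

The kernel of $\Phi^*\Phi_*$ is the structure sheaf of $\cY \times_{\cY^{(q)}} \cY$, which is a nilpotent thickening of the diagonal. Filtering by the powers of the ideal of the diagonal shows that $\Phi^*\Phi_*$ acts on $\wt{K}_n(\cY_0)$ as multiplication by a class in $K_0(\cY)$ of positive rank. Such a class divides a positive integer. Hence $e_n(\cY_0)$ is at most a constant times $e_n(\cY_0^{(q)})$.
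\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curves}]
For (1), finite determinacy and Bertini's theorem give a projective plane curve with a single singular point whose completed local ring is $A$. (We may assume $A$ is singular.) This curve is irreducible because the singularity has one branch. Together with a general curve of the same degree it spans a pencil, and blowing up the base points gives a degeneration $\cX \to \bP^1$ with $\wt{K}(\cX_0) \simeq \wt{K}(A)$.

We claim that the Jacobian $J$ of $\cX_\eta$ has potentially good reduction. The embedded resolution gives a model whose special fiber is a tree of smooth curves $E_i$ with multiplicities $N_i$ prime to $p$. All of them are rational, except possibly the strict transform, which has multiplicity $1$. After a totally ramified base change of degree $\textnormal{lcm}(N_i)$ and normalization, the special fiber becomes a reduced nodal curve. It has $\gcd(N_i,N_j)$ nodes over a point of $E_i \cap E_j$, and the number of its components over $E_i$ is the greatest common divisor of $N_i$ and the multiplicities of the neighbors of $E_i$. So the first Betti number of its dual graph depends only on the resolution graph.

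There is a complex branch with the same resolution graph \cite{Ca80}. For that branch the Betti number counts the Jordan blocks of size two of the monodromy, and by L\^e's theorem \cite{Le72} there are none. So the dual graph is a tree, which proves the claim.

After shrinking the base to a neighborhood $S$ of $0$, we can therefore find a finite Galois cover $S' \to S$ over which $\cX_\eta$ has a rational point and $J$ extends to an abelian scheme $\cY \to S'$. The motive of $\cX_\eta$ is a summand of the motive of its base change to $k(S')$, and hence of a sum of Tate twists of the motive of $\cY_\eta$. Theorem \ref{t:motive} gives $e_n(A) = O(n)$.

For (2), let $S$ be a small neighborhood of $0$ in the $t$-line, and let $\cC \subset \bP^2 \times S$ be defined by
\[
 x^6+x^2y^2z^2+y^6 = tz^6.
\]
For $p \geq 5$ this is a degeneration, and the origin is the only singular point of $\cC_0$. So $e_n(\cC_0) = e_n(A)$. Consider the elliptic curves
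\[
 E : v^2 = u(u-1)^2-4t \qquad \textnormal{and} \qquad E' : tv^2 = u(u-1)^2-4t
\]
over $k(t)$. On the chart $z=1$, the formulas
\[
 u = \frac{t}{x^2y^2}, \qquad v = \frac{x^6-y^6}{x^3y^3}
\]
define a nonconstant map $\cC_\eta \to E'$. So $h^1(E')$ is a summand of the motive of $\cC_\eta$.

The Weierstrass model $\cE_1$ of $E$ is a degeneration whose special fiber has a single node. By Proposition \ref{p:local}, that fiber has $e_n = O(n)$. Let $S' \to S$ be the double cover obtained by adjoining $\sqrt{t}$. Its fiber over $0$ has $e_n = O(n)$ by Corollary \ref{c:constant}. Let $\cE \to S'$ be the minimal regular model of $E$ over $S'$, whose singular fiber is a $2$-gon. If we regard $\cE$ as a degeneration over $S$, then $\cE_0$ is the scheme $X$ of Section \ref{s:tate} with $d=1$ and $b=e=2$. Hence $e_n(\cE_0) \geq n^2/2$ for infinitely many $n$.

Write the motive of $S'_\eta$ as $1 \oplus \chi$. Since $E'$ is the quadratic twist of $E$ by $t$, the motive of $\cE_\eta$ is
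\[
 h(E) \otimes (1 \oplus \chi) \cong h(E) \oplus \chi \oplus h^1(E') \oplus \chi(-1).
\]
So Theorem \ref{t:motive}(1) applies with $\cX = \cE$ and $\cY = \cC \sqcup \cE_1 \sqcup S'$. It gives a constant $C$ with $e_n(\cE_0) \leq C \max\{n, e_n(A)\}$ for all $n \geq 1$, and the result follows.
\end{proof}

\end{document}
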